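\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\FG}{F_{\rm GUE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sv}{\mathsf v}
\newcommand{\sz}{\mathsf z}

\title[Cube-root corrections for the Beta random walk]{Cube-root corrections of large deviations for the Beta random walk at all velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

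\begin{document}

\begin{abstract}
We prove that the quenched large deviation probabilities of the Beta random walk have cube-root corrections with GUE Tracy--Widom law for all parameters $\alpha,\beta>0$ and at every velocity strictly between the typical one and $1$, as predicted by Barraquand and Corwin. This follows from a bound of Berry--Esseen type whose constant does not depend on the parameters, the time or the target point. As consequences we obtain the Tracy--Widom limit for point-to-point probabilities, for all moderate deviations larger than $t^{3/4}$, for targets at any diverging distance from the boundary, and in intermediate disorder at a fixed velocity.
\end{abstract}

\maketitle

\section{Introduction}

Place independent random variables $B_{t,x}$, with the Beta law of parameters $\alpha,\beta>0$, on the points of $\mathbb N\times\mathbb Z$. The Beta random walk of Barraquand and Corwin \cite{BC17} starts at the origin and, given these variables, moves according to
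\[
P_\omega(X_{t+1}=x+1\,|\,X_t=x)=B_{t,x}=1-P_\omega(X_{t+1}=x-1\,|\,X_t=x).
\]
Its position satisfies a quenched large deviation principle \cite{RSY13}. In \cite{BC17} the rate function was computed from a Fredholm determinant formula, and it was predicted that the logarithm of the quenched probability of an atypical velocity fluctuates on the scale $t^{1/3}$ with the GUE Tracy--Widom law. Velocities are indexed by a parameter $\theta\in(0,\infty)$, which tends to $0$ at the maximal velocity and to $\infty$ at the typical one. The prediction was proved in \cite{BC17} for $\alpha=\beta=1$ and $\theta<1/2$, that is, for velocities above $4/5$. Korotkikh \cite{K22} treated $\alpha=1$, $\beta>0$, $\theta<1/2$. Oviedo, Panizo and Ram\'irez \cite{OPR22} treated all $\alpha,\beta>0$ under the condition $\theta<\min\{0.5,0.72\alpha\}$, which to our knowledge is the best result so far. A similar restriction, $\theta<1$, appears in the theorem of \cite{BR20} for sticky Brownian motions.

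Other scalings have also been studied. For targets at distance $t^a$ from the boundary, with $0<a<3/7$, Groisman, Ram\'irez, Saglietti and Zaninovich \cite{GRSZ26} proved Tracy--Widom fluctuations in general environments. Deviations of order $t^{3/4}$ from the typical position are described by the KPZ equation \cite{BLD20,DDP24}, and the Tracy--Widom law is expected for all larger deviations \cite{BLD20}. In intermediate disorder, where $\alpha$ and $\beta$ grow with $t$, the KPZ equation appears at a fixed velocity when $\alpha=\beta=t^{1/2}$ \cite{CG17}. A Tracy--Widom limit in intermediate disorder is proved in \cite{OPR22} for fixed $\theta<1/2$, which forces the velocity to tend to $1$; the case of a fixed velocity is left open there. For point-to-point probabilities the Tracy--Widom limit was derived non-rigorously in \cite{TLD17}.

In this article we first prove the prediction of \cite{BC17} for all $\alpha,\beta,\theta>0$, for both tail and point-to-point probabilities. We deduce it from our second result, which bounds the distance to the Tracy--Widom law by $C\Lambda^{-1/3}$. Here $\Lambda$ is an explicit function of $\alpha$, $\beta$, the time and the target, and $C$ depends on none of them. This one estimate gives the Tracy--Widom limit for the Beta random walk in each of the scalings above. Two difficulties have to be overcome. The natural contour for the Fredholm determinant is not always of steep descent, and for large $\theta$ the determinant cannot be moved to it at all.

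\section{Main results}

Write $\mathbb P$ and $\mathbb E$ for the law of the environment and its expectation, and let
\[
P_\omega(t,x)=P_\omega(X_t\ge x),\qquad \nu=\alpha+\beta,\qquad x_\infty=\frac{\alpha-\beta}{\nu}.
\]
Thus $x_\infty$ is the typical velocity. Velocities below $x_\infty$ are covered by exchanging $\alpha$ and $\beta$. Let $\Psi=\Gamma'/\Gamma$ and $\Psi_k=\Psi^{(k)}$. The function
\[
x(\theta)=\frac{\Psi_1(\theta)+\Psi_1(\theta+\nu)-2\Psi_1(\theta+\alpha)}{\Psi_1(\theta)-\Psi_1(\theta+\nu)}
\]
decreases from $1$ to $x_\infty$ as $\theta$ runs over $(0,\infty)$. The rate function and the scale found in \cite{BC17} can be written as
\begin{align*}
I(x(\theta))&=\tfrac{1-x(\theta)}2\Psi(\theta)-\Psi(\theta+\alpha)+\tfrac{1+x(\theta)}2\Psi(\theta+\nu),\\
-2\sigma(\theta)^3&=\tfrac{1-x(\theta)}2\Psi_2(\theta)-\Psi_2(\theta+\alpha)+\tfrac{1+x(\theta)}2\Psi_2(\theta+\nu),
\end{align*}
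and $\sigma(\theta)>0$. The GUE Tracy--Widom distribution is $\FG(y)=\det(1-K_{\rm Ai})_{L^2(y,\infty)}$, where $K_{\rm Ai}$ is the Airy kernel. Our first result removes the condition on $\theta$ from the main theorem of \cite{OPR22}.

\begin{theorem}\label{fixed}
For all $\alpha>0$, $\beta>0$, $\theta>0$ and $y\in\mathbb R$,
\[
\mathbb P\left(\frac{\log P_\omega(t,x(\theta)t)+I(x(\theta))t}{t^{1/3}\sigma(\theta)}\le y\right)=\FG(y)+O(t^{-1/3}).
\]
The convergence to $\FG(y)$ also holds with $P_\omega(X_t=x_t)$ in place of $P_\omega(t,x(\theta)t)$, for any integers $x_t=x(\theta)t+O(1)$ with the parity of $t$.
\end{theorem}

To state the uniform estimate, call a pair of integers $(t,x)$ \emph{admissible} if they have the same parity and $x_\infty t<x<t$. For such a pair define $\theta$ by $x(\theta)=x/t$, and set
\[
\lambda=t^{1/3}\sigma(\theta),\qquad \Lambda=\lambda^3\min\{1,\theta\}^3,\qquad
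\chi=\frac{\log P_\omega(t,x)+tI(x/t)+\Psi(\theta)}{\lambda}.
\]

\begin{theorem}\label{uniform}
For every $y_0\in\mathbb R$ there is a constant $C$, depending only on $y_0$, such that for all $\alpha,\beta>0$ and all admissible $(t,x)$,
\[
\sup_{y\ge y_0}\big|\mathbb P(\chi\le y)-\FG(y)\big|\le C\Lambda^{-1/3}.
\]
In particular, $\chi$ converges in law to $\FG$ along every sequence of $(\alpha,\beta,t,x)$ for which $\Lambda\to\infty$.
\end{theorem}

The term $\Psi(\theta)$ in the centering can be dropped if $\theta$ stays bounded and $\Lambda\to\infty$. The size of $\Lambda$ is given by the elementary expressions
\begin{equation}\label{size}
\Lambda\asymp\frac{(t-x)\,\alpha\nu}{(1+\theta)^2(\theta+\alpha)(\theta+\nu)},\qquad
0<\theta-\frac{\alpha(t-x)}{x-x_\infty t}\le\frac12,
\end{equation}
where $\asymp$ hides only absolute constants. This leads to two corollaries.

\begin{corollary}\label{window}
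Fix $\alpha,\beta>0$. Then $\chi$ converges in law to $\FG$ along every sequence of admissible pairs with
\[
t-x\to\infty\qquad\text{and}\qquad t^{-3/4}(x-x_\infty t)\to\infty .
\]
\end{corollary}

\begin{corollary}\label{interm}
Let the parameters $\alpha_t,\beta_t\to\infty$ and the admissible target $x$ depend on $t$. Then $\chi$ converges in law to $\FG$ in each of the following cases.
\begin{itemize}
\item[(i)] $\theta$ stays in a compact subset of $(0,\infty)$ and $t\beta_t/(\alpha_t(\alpha_t+\beta_t))\to\infty$.
\item[(ii)] $x/t-x_\infty$ and $1-x/t$ stay away from $0$, $\alpha_t/\beta_t$ stays away from $0$ and $\infty$, and $\alpha_t=o(t^{1/2})$.
\end{itemize}
\end{corollary}

Part (i) extends the intermediate disorder theorem of \cite{OPR22} to all $\theta$, and part (ii) covers the regime left open there. The thresholds in these corollaries are the scales at which other limits are known to take over. A finite GUE matrix appears for bounded $t-x$ \cite{GRSZ26}, and the KPZ equation appears on the scales $t^{3/4}$ \cite{DDP24} and $t^{1/2}$ \cite{CG17}. We do not prove a general converse to Theorem \ref{uniform}.

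As in \cite{BCR13,BC17,OPR22}, the proof is a steep-descent analysis of a Fredholm determinant. There are two new ingredients. The first is an integral representation of the exponent with a positive density (Lemma \ref{rep}). It refines the convexity arguments of \cite{BC17,OPR22}, and it lets us work on the circle with diameter $[-\min\{\alpha,\theta\},\theta]$ for all parameters.

The second ingredient deals with large $\theta$. Poles of the sine factor in the kernel have been handled in other models by collecting residues \cite{FV15,BCD21}. Here this is not enough, because the contour is closed, meets its own integer translates, and may enclose the poles $-1,-2,\dots$ of the kernel. We therefore leave the determinant on its original contour. We express its logarithmic derivative through the solution of a difference equation, which has no poles at these points, and we move the equation instead. This is in the spirit of Riemann--Hilbert methods for Fredholm determinants \cite{IIKS90,DZ93} and of discrete loop equations \cite{BGG17}.

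Section \ref{s3} contains the proof of Theorem \ref{uniform}, and Section \ref{s4} the proofs of the other statements. In Section \ref{s3}, the letters $C$ and $c$ denote positive constants which may change from line to line and which depend at most on $y_0$.

\section{Proof of Theorem \ref{uniform}}\label{s3}

We may assume that $\Lambda$ is larger than a constant depending on $y_0$. Put
\[
n=\frac{t-x}2\ge1,\qquad m=\frac{t+x}2\ge1,\qquad I=I(x/t),\qquad \eps=\frac1\lambda=\Lambda^{-1/3}\min\{1,\theta\}.
\]
Note that $\lambda\theta\ge\Lambda^{1/3}$ and $\lambda^2\theta\ge\Lambda^{2/3}$. Sections \ref{ss1}--\ref{ss3} reduce the theorem to Proposition \ref{main} and set up the exact formulas. Sections \ref{ss4}--\ref{ss6} contain the estimates, and Section \ref{ss7} the proof of the proposition. The proofs of two lemmas are postponed to Section \ref{ss8}.

\subsection{Reduction to the Laplace transform}\label{ss1}
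Let
\[
\cL(y)=\mathbb E\big[e^{-uP_\omega(t,x)}\big],\qquad u=\zeta e^{tI+\Psi(\theta)},\qquad \zeta=e^{-\lambda y}.
\]

\begin{proposition}\label{main}
For all $y\ge y_0$ we have $|\cL(y)-\FG(y)|\le C\Lambda^{-1/3}$.
\end{proposition}

Theorem \ref{uniform} follows by a version of the classical smoothing inequality. If $\mathcal G$ is an independent standard Gumbel variable, then $\cL(y)=\mathbb P(\chi+\eps\mathcal G\le y)$. Let $D(y)=\mathbb P(\chi\le y)-\FG(y)$. Since $\FG$ is Lipschitz, the proposition applied with $y_0-2$ gives
\[
|\mathbb ED(y-\eps\mathcal G)|\le C\Lambda^{-1/3}\qquad\text{for } y\ge y_0-2.
\]
Let $w(y)=\min\{1,(y-y_0+1)_+\}$ and $D^*=\sup w|D|$, and choose $A$ with $\mathbb P(|\mathcal G|>A)\le1/4$. Suppose that $w(y)D(y)>0$ and put $y'=y+\eps A-\eps\mathcal G$. On $\{|\mathcal G|\le A\}$ we have $D(y')\ge D(y)-C\eps$, and we always have $w(y)D(y')\ge-D^*-|y'-y|$. Therefore
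\[
C\Lambda^{-1/3}\ge\tfrac34w(y)|D(y)|-\tfrac14D^*-C\eps .
\]
If $w(y)D(y)<0$, the same inequality follows with $y'=y-\eps A-\eps\mathcal G$. Taking the supremum over $y$ gives $D^*\le C\Lambda^{-1/3}$, which proves the theorem.

\subsection{Determinantal formula and a difference equation}\label{ss2}
Integral operators on contours act with respect to $dv/2\pi i$. We use the following result, which is \cite[Theorem 1.13]{BC17}.

\begin{theorem}[Barraquand--Corwin]\label{bc}
Let $g(v)=\Gamma(v)^{n+1}\Gamma(v+\nu)^m\Gamma(v+\alpha)^{-t}$, and let $\cC_*$ be a small positively oriented circle around $0$. For $u>0$ we have $\mathbb E[e^{-uP_\omega(t,x)}]=\det(1+K)_{L^2(\cC_*)}$, where
\[
K(v,v')=-\frac1{2\pi i}\int_{1/2+i\mathbb R}\frac{\pi}{\sin\pi s}\,u^s\,\frac{g(v)}{g(v+s)}\,\frac{ds}{v+s-v'} .
\]
\end{theorem}

For a function $\mathcal F$ of a variable $b\ge\theta$, write
\[
\langle\mathcal F\rangle=n\mathcal F(\theta)-t\mathcal F(\theta+\alpha)+m\mathcal F(\theta+\nu)=-\int M(b)\mathcal F'(b)\,db,
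\]
where $M=n\mathbf 1_{(\theta,\theta+\alpha)}-m\mathbf 1_{(\theta+\alpha,\theta+\nu)}$. The definitions of $\theta$, $I$ and $\lambda$ say that $\langle\Psi_1\rangle=0$, $\langle\Psi\rangle=tI$ and $\langle\Psi_2\rangle=-2\lambda^3$. Let $\ell_\delta(b)=\log(1+\delta/b)-\delta/b$ and
\begin{align*}
H(\theta+\delta)&=\delta\,tI-\big\langle\log\Gamma(\cdot+\delta)-\log\Gamma\big\rangle=\sum_{j\ge0}\langle\ell_\delta(\cdot+j)\rangle,\\
R(\theta+\delta)&=e^{-\delta\Psi(\theta)}\,\frac{\Gamma(\theta+\delta)}{\Gamma(\theta)}=\exp\Big(-\sum_{j\ge0}\ell_\delta(\theta+j)\Big).
\end{align*}
Then $H(\theta)=H'(\theta)=H''(\theta)=0$ and $H'''(\theta)=2\lambda^3$. The function $G=e^{-H}R$ is meromorphic, and $u^{z-v}g(v)/g(z)=\zeta^{z-v}G(v)/G(z)$. With
\[
f(z)=\frac{(z+\alpha)^t}{z^n(z+\nu)^m}
\]
we have
\begin{equation}\label{shift}
H(z+1)-H(z)=tI+\log f(z),\qquad F(z):=\frac{G(z)}{G(z+1)}=e^{tI+\Psi(\theta)}\frac{f(z)}z .
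\end{equation}
For a function $Y$ which is bounded in a right half-plane, define
\[
(\cT Y)(v)=\sum_{k\ge1}(-\zeta)^k\frac{G(v)}{G(v+k)}Y(v+k).
\]
The series converges because $F(z)=O(1/z)$. Suppose that $\vartheta>\max\{0,\Re v\}$, that $\vartheta-\Re v\notin\mathbb Z$, and that $Y$ is analytic and bounded on $\Re z\ge\vartheta$. Closing the contour to the right and using Stirling's formula gives
\begin{equation}\label{mb}
(\cT Y)(v)=\sum_{1\le k<\vartheta-\Re v}(-\zeta)^k\frac{G(v)}{G(v+k)}Y(v+k)-\int_{\vartheta+i\mathbb R}J(v,z)Y(z)\frac{dz}{2\pi i},
\end{equation}
where
\[
J(v,z)=\frac{\pi}{\sin\pi(z-v)}\,\zeta^{z-v}\,\frac{G(v)}{G(z)} .
\]
In the same way, $K(v,v')=(\cT Y)(v)$ for $Y(z)=1/(z-v')$.

\begin{lemma}\label{loop}
For each $y$ there exist a rational function $Y$, with $Y(\infty)=1$ and no pole other than $0$, and a function $Z$ analytic in $\Re z>-\nu$, such that $\varphi=Z-Y$ satisfies
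\[
\varphi(z)=(\cT Y)(z)=-\zeta F(z)Z(z+1),\qquad (\log\cL)'(y)=-\lambda\oint_{\cC_*}\varphi(v)\frac{dv}{2\pi i}.
\]
\end{lemma}

\begin{proof}
Since $\cL(y)>0$, the operator $1+K$ is invertible. Let $\varphi=(1+K)^{-1}\cT1$. Writing $k=(v+k-v')+(v'-v)$ in the series for $K$, we get
\[
\partial_yK(v,v')=-\lambda\big[(\cT1)(v)+(v'-v)K(v,v')\big].
\]
Differentiate the Fredholm series term by term. The second summand multiplies the term of a permutation $\pi$ by $\sum_i(v_{\pi(i)}-v_i)=0$, and the first summand has rank one. This gives the formula for $(\log\cL)'$.

For $z$ outside $\cC_*$ put $Y(z)=1-\oint_{\cC_*}\frac{\varphi(v)}{z-v}\frac{dv}{2\pi i}$. The equation defining $\varphi$ reads $\varphi=\cT Y$. It extends $\varphi$ to the inside of $\cC_*$, with no singularity except a pole at $0$. Hence $1-Y$ is the principal part of $\varphi$ at $0$, and $Y$ is rational. The function $Z=Y+\cT Y$ is meromorphic in $\mathbb C$, has no pole at $0$ or in $\Re z>0$, and satisfies
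\[
Z(z)=Y(z)-\zeta F(z)Z(z+1).
\]
The only poles of $F$ are $0$ and $-\nu$. By induction from right to left, $Z$ has no pole in $\Re z>-\nu$.
\end{proof}

\subsection{The limiting kernel}\label{ss3}
For $\sv,\sv'\in-1+i\mathbb R$ and $\sz\in1+i\mathbb R$, both lines oriented upwards, let
\[
\sJ(\sv,\sz)=\frac{e^{\sz^3/3-\sv^3/3-y(\sz-\sv)}}{\sz-\sv},\quad
\mathsf f(\sv)=-\int\sJ(\sv,\sz)\frac{d\sz}{2\pi i},\quad
\sK(\sv,\sv')=-\int\frac{\sJ(\sv,\sz)}{\sz-\sv'}\frac{d\sz}{2\pi i}.
\]
Clearly
\begin{equation}\label{model}
|\sJ(\sv,\sz)|\le Ce^{-2y-(\Im\sv)^2-(\Im\sz)^2},\qquad |\mathsf f(\sv)|+|\sv'\sK(\sv,\sv')|\le Ce^{-2y-(\Im\sv)^2}.
\end{equation}
The identity $e^{-y(\sz-\sv)}/(\sz-\sv)=\int_y^\infty e^{-s(\sz-\sv)}ds$ writes $-\sK$ as a product of two Hilbert--Schmidt operators. Their product in the reverse order is $K_{\rm Ai}$ on $L^2(y,\infty)$. Hence $\det(1+\sK)=\FG(y)>0$. By \eqref{model} and continuity in $y$, the operators $(1+\sK)^{-1}$ are bounded on $L^1\cap L^2$, uniformly in $y\ge y_0$. Finally $\partial_y\sK=-\mathsf f(\sv)-(\sv'-\sv)\sK$, so the argument of Lemma \ref{loop} gives
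\begin{equation}\label{dF}
(\log\FG)'(y)=-\int\big((1+\sK)^{-1}\mathsf f\big)(\sv)\frac{d\sv}{2\pi i}.
\end{equation}

\subsection{Preliminary estimates on the exponent}\label{ss4}
The two lemmas of this section hold for every value of $\Lambda$. Let
\[
S_k(b)=\sum_{j\ge0}(b+j)^{-k},\qquad \rho(b)=\sum_{j\ge0}M(b-j),\qquad W(b)=\int_\theta^b\rho(s)s^{-3}\,ds .
\]
The function $\rho$ is bounded, and $\langle\Psi_1\rangle=0$ means that $\int MS_3=W(\infty)=0$.

\begin{lemma}\label{rep}
The function $3\lambda^{-3}W(b)b^{-2}$ is a probability density on $[\theta,\infty)$. If $\sE$ denotes the corresponding expectation over $b$, then for $\delta\notin(-\infty,-\theta]$,
\begin{equation}\label{Hrep}
H(\theta+\delta)=-\int_\theta^\infty W'(b)\frac{\delta^2b}{b+\delta}\,db=\frac{\lambda^3\delta^3}3\,\sE\big[(1+\delta/b)^{-2}\big].
\end{equation}
\end{lemma}

\begin{proof}
The first equality follows from $\ell_\delta'(b)=\delta^2b^{-2}(b+\delta)^{-1}$. An integration by parts gives $H(\theta+\delta)=\delta^3\int W(b)(b+\delta)^{-2}db$, and hence $3\int Wb^{-2}db=\lambda^3$. It remains to show that $W\ge0$. Fix $b$ and let $k(s)$ be the number of $j\ge0$ with $s+j\le b$. Then
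\[
W(b)=-\int M(s)S_3(s)\,\frac{S_3(s+k(s))}{S_3(s)}\,ds .
\]
The function $S_3$ is decreasing and log-convex, and $k(s)$ is nonincreasing. So the ratio is nondecreasing in $s$. Since $MS_3$ has integral zero and changes sign once, from positive to negative, we get $W(b)\ge0$.
\end{proof}

Next let $\mu=m\beta-n\alpha=\frac\nu2(x-x_\infty t)>0$. Then
\begin{equation}\label{logf}
(\log f)'(z)=\frac{\mu(z-\theta_*)}{z(z+\alpha)(z+\nu)},\qquad \theta_*=\frac{n\alpha\nu}\mu=\frac{\alpha(t-x)}{x-x_\infty t}.
\end{equation}
From \eqref{shift} we have $H'(\theta+1)=(\log f)'(\theta)=-\langle b^{-1}\rangle$ and $H''(\theta+1)=(\log f)''(\theta)=\langle b^{-2}\rangle$. The series for $\Psi$ gives
\begin{equation}\label{Hprime}
H'(z)=tI-\sum_{j\ge0}(\log f)'(z+j).
\end{equation}

\begin{lemma}\label{flemma}
\begin{itemize}
\item[(i)] $H'(\theta+1)\ge\lambda^3\min\{1,\theta\}^2/12$ and $0<H''(\theta+1)\le2H'(\theta+1)$.
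\item[(ii)] $\theta-1/2\le\theta_*<\theta$.
\item[(iii)] If $\theta\le1$, then $tI\ge\Lambda/(12\theta)$ and $\mu\le5(\theta+\nu)^2\,tI$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating \eqref{Hrep}, we get
\begin{equation}\label{at1}
H'(\theta+1)=\frac{\lambda^3}3\,\sE\Big[\frac{3+1/b}{(1+1/b)^3}\Big],\qquad H''(\theta+1)=2\lambda^3\,\sE\big[(1+1/b)^{-4}\big].
\end{equation}
This proves (i). It also shows that $(\log f)'(\theta)>0$, that is, $\theta_*<\theta$.

For the lower bound in (ii) we may assume $\theta>1/2$. With $s=b-1/2$,
\[
s^2S_3(b)=\frac12\int_0^\infty re^{-r}\frac{r/2s}{\sinh(r/2s)}\,dr,
\]
which increases with $b$. Since $\int MS_3=0$, it follows that $\int M(b)(b-1/2)^{-2}db\ge0$. The last integral equals $-(\log f)'(\theta-1/2)$, so $\theta-1/2\le\theta_*$.

At $z=\theta$ all terms of the sum in \eqref{Hprime} are positive, so $tI\ge H'(\theta+1)$. This gives the first claim of (iii). Differentiating \eqref{logf} and using (i),
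\[
\frac{\mu}{\theta(\theta+\alpha)(\theta+\nu)}\le H''(\theta+1)+\frac3\theta H'(\theta+1)\le\frac5\theta\,tI,
\]
which gives the second.
\end{proof}

\subsection{Steep-descent estimates}\label{ss5}
We begin with vertical lines. Let $\kappa>-\theta$ and $r\in\mathbb R$, and write $\bar b=b+\kappa$ and $s=r^2/(\bar b^2+r^2)$. Taking real parts in
\begin{equation}\label{pf}
\frac{\delta^3}{(b+\delta)^2}=\delta-2b+\frac{3b^2}{b+\delta}-\frac{b^3}{(b+\delta)^2},
\end{equation}
we obtain from \eqref{Hrep} that
\begin{equation}\label{vert}
\Re H(\theta+\kappa+ir)=\frac{\lambda^3}3\,\sE\Big[\frac{b^2}{\bar b^2}\big(\kappa^3-3\kappa b^2s-2b^3s^2\big)\Big].
\end{equation}

\begin{lemma}\label{line}
Let $z=\theta+\kappa+ir$ with $\eps\le\kappa\le3\eps$.
\begin{itemize}
\item[(i)] $\Re H(z)\le9-c\lambda^2\min\{|r|,\theta\}^2$.
\item[(ii)] $|R(z)|^{-1}\le(1+r^2/\theta^2)^{1/2}\exp\big(\min\{r^2/2\theta,\ \pi|r|/2\}\big)$.
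\item[(iii)] If $\theta\le1/5$ and $|r|\ge\theta$, then $e^{\Re H(z)}\le Ce^{-c\lambda^2\theta^2}\big(\theta/\min\{|r|,\theta+\nu,1\}\big)^c$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the first two terms of \eqref{vert}, since $\bar b\le2b$ and $b^2s\ge\min\{|r|,\theta\}^2/5$. For (ii), use $\Re\ell_\delta(b)\le\frac12\log(1+r^2/b^2)$ and compare the sum over $j\ge1$ with an integral.

The third term of \eqref{vert} contributes at most $-c\int_\theta^{|r|}W(b)\,b\,db$. So (iii) follows once we show that $W(b)\ge3/(8b^2)$ for $2\theta\le b\le\frac12\min\{\theta+\nu,1\}$. If $b\le\theta+\alpha$, then $W(b)\ge n\int_\theta^{2\theta}s^{-3}ds$. Otherwise $\rho=-m$ on $(b,2b)$, and $W(b)=W(2b)+m\int_b^{2b}s^{-3}ds$. In both cases the bound holds.
\end{proof}

We now choose the contour for $v$. Let
\[
\Delta=\theta+\min\{\alpha,\theta\}\in(\theta,2\theta],\qquad \xi=\xi(v)=\theta-\Re v,\qquad \xi_1=\Delta/2+0.51 .
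\]
Let $\mathbb S$ be the circle with diameter $[\theta-\Delta,\theta]$, and let $\Omega$ be the part of the open disc bounded by $\mathbb S$ in which $\xi>\eps$. The set $\Omega$ is convex and contains $0$. Its positively oriented boundary $\cC$ lies in $\{|v|\le\theta,\ \Re v>-\nu\}$. It consists of a vertical chord $\cC^0$, on which $\xi=\eps$, and an arc $\cC^1$ of $\mathbb S$. If $v\in\cC$ and $\xi>\xi_1$, then $v+1$ lies in the disc and $\xi>1.02$, so
\begin{equation}\label{dich}
\xi>\xi_1\quad\Longrightarrow\quad v+1\in\Omega .
\end{equation}
This is why we need steep descent only for $\xi\le\xi_1$.

\begin{lemma}\label{circle}
If $v\in\mathbb S$ and $\xi\le\xi_1$, then $\Re H(v)\ge c\lambda^3\theta\xi^2$ and $|G(v)|\le Ce^{-c\lambda^3\theta\xi^2}$.
\end{lemma}

\begin{lemma}\label{ratios}
Let $v\in\cC$ and $k\ge1$. Suppose that either $k=1$ and $v+1\in\Omega$, or $k\le\xi+3\eps$ and $v+1\notin\overline\Omega$. Then $|G(v)/G(v+k)|\le e^{-c\lambda^3\theta\xi}$.
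\end{lemma}

These two lemmas are proved in Section \ref{ss8}. Near $\theta$ we use the coordinates
\[
v=\theta+\eps\sv,\qquad z=\theta+\eps\sz,\qquad \eta=\Im\sv .
\]
By \eqref{Hrep} and the series for $R$, for $|\Re\mathsf w|\le1$,
\begin{equation}\label{taylor}
\big|H(\theta+\eps\mathsf w)-\mathsf w^3/3\big|\le C\Lambda^{-1/3}|\mathsf w|^4,\qquad |\log R(\theta+\eps\mathsf w)|\le C\Lambda^{-2/3}|\mathsf w|^2 .
\end{equation}

\begin{corollary}\label{chord}
For $v\in\cC^0$ we have $|G(v)|\le Ce^{-c\eta^2}$.
\end{corollary}

\begin{proof}
On the chord $\eta^2\le\eta_0^2:=\lambda\Delta-1$, and $\lambda\theta/2\le\eta_0^2\le2\lambda\theta$. Apply \eqref{vert} with $\kappa=-\eps$ and $r=\eps\eta$. Both $\bar b/b$ and $sb^2/r^2$ are $1+O(\eps/\theta)$, so
\[
\Re H(v)=O(1)+\eta^2\Big(1-\tfrac23\eps\eta^2\,\sE[1/b]+O(\eps/\theta)\Big).
\]
The endpoints of the chord lie on $\mathbb S$, and there $\Re H\ge c\lambda\theta$ by Lemma \ref{circle}. Hence $1-\frac23\eps\eta^2\sE[1/b]\ge c$ for $\eta=\eta_0$, and so for all $|\eta|\le\eta_0$. The factor $R$ is controlled by \eqref{taylor}.
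\end{proof}

\subsection{Bounds on the kernel}\label{ss6}
For a small constant $c$, let $\Theta(v)=e^{-c\eta^2}$ on $\cC^0$ and $\Theta(v)=e^{-c\lambda\theta}$ on $\cC^1$. For $v\in\cC$, choose $\vartheta\in\{\theta+\eps,\theta+3\eps\}$ so that $\vartheta-\Re v$ is at distance at least $\eps$ from $\mathbb Z$. We take $\vartheta=\theta+\eps$ if $v\in\cC^0$ or $\theta\le1/5$.

\begin{lemma}\label{Jb}
Let $y\ge y_0$, let $v\in\cC$ with $\xi\le\xi_1$, and let $z=\vartheta+ir$.
\begin{itemize}
\item[(i)] If $|r|\le4\theta$, then $|J(v,z)|\le Ce^{-y}\Theta(v)\,\lambda e^{-c\lambda^2r^2}$.
\item[(ii)] If $|r|\ge4\theta$, then $|J(v,z)|\le Ce^{-y}\Theta(v)\,\theta^{-1}e^{-|r|/2}e^{\Re H(z)}$.
\item[(iii)] If $|r|\le4\theta$ and $v\in\cC^0$, then $|\eps J(v,z)-\sJ(\sv,\sz)|\le C\Lambda^{-1/3}e^{-y}\Theta(v)e^{-c\lambda^2r^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $2\eps\le\vartheta-\Re v\le\xi+3\eps$, so $|\zeta^{z-v}|\le Ce^{-y}e^{C\lambda\xi}$. On $\cC^0$ we have $\lambda\xi=1$, and on $\cC^1$ we have $\lambda^3\theta\xi^2\ge\lambda\theta\cdot\lambda\xi\ge\lambda\theta$. Thus Lemma \ref{circle} and Corollary \ref{chord} give
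\begin{equation}\label{Gv}
|G(v)\zeta^{z-v}|\le Ce^{-y}\Theta(v).
\end{equation}
If $|r|\le4\theta$, then $|G(z)|^{-1}\le Ce^{-c\lambda^2r^2}$ by Lemma \ref{line}, and $|\sin\pi(z-v)|\ge2\eps$. This proves (i). If $|r|\ge4\theta$, then $|\sin\pi(z-v)|\ge\sinh(3\pi|r|/4)$, and (ii) follows from Lemma \ref{line}(ii).

For (iii), compare $G(v)$ with $e^{-\sv^3/3}$ and $1/G(z)$ with $e^{\sz^3/3}$. To do so use \eqref{taylor}, the Gaussian bounds on all four quantities, and $|e^a-e^{a'}|\le|a-a'|\max\{|e^a|,|e^{a'}|\}$. Finally, $\pi/\sin\pi w-1/w$ is bounded on $|\Re w|\le1/2$, so the sine factor contributes an error $O(\eps)$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{ss7}
Steps 1 and 2 treat $\theta\le1/5$, where the determinant can be moved to $\cC$. Steps 3--5 treat $\theta>1/5$.

\medskip\noindent\textbf{Step 1.} Let $\theta\le1/5$ and $y_0\le y\le\Lambda^{1/3}$. We show that for $v,v'\in\cC$,
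\begin{equation}\label{tail}
\Big|\int_{\Re z=\theta+\eps,\ |\Im z|\ge4\theta}\frac{J(v,z)}{z-v'}\,dz\Big|\le C\theta^{-1}e^{-c\lambda^2\theta^2}\Theta(v).
\end{equation}
Let $c_0\le1/4$ be a small absolute constant. Put $r_1=\infty$ if $\theta+\nu\ge c_0^2$, and $r_1=(\theta+\nu)/c_0$ otherwise. Since $|z-v'|\ge|\Im z|/2$, Lemmas \ref{Jb}(ii) and \ref{line}(iii) show that the part $4\theta\le|\Im z|\le r_1$ satisfies \eqref{tail}.

It remains to treat $|\Im z|\ge r_1$ when $r_1$ is finite, in which case $r_1<c_0$. Consider the half-strips $-1/2\le\Re z\le\theta+\eps$, $|\Im z|\ge r_1$. There $|z+j|\ge\max\{r_1,j-1/2\}$, so \eqref{logf} gives $|(\log f)'(z+j)|\le6\mu|z+j|^{-2}$. By \eqref{Hprime} and Lemma \ref{flemma}(iii),
\[
|H'(z)-tI|\le C\mu r_1^{-2}\le Cc_0^2\,tI\le tI/4 .
\]
Let $\Phi(z)=H(z)+(\Psi(\theta)-\lambda y)(z-\theta)$. Since $|\Psi(\theta)|+\lambda|y|\le C\Lambda^{2/3}/\theta$ and $tI\ge\Lambda/(12\theta)$, we have $\Re\Phi'\ge tI/2$ in the half-strips. Now
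\[
J(v,z)=G(v)\zeta^{\theta-v}e^{\Phi(z)}\,\frac{\pi\Gamma(\theta)}{\Gamma(z)\sin\pi(z-v)} .
\]
By Stirling's formula and $|z-v|\ge3|z|/4$, the last fraction is at most $C\theta^{-1}e^{-|\Im z|/2}$ in modulus. Compare $z$ with the point of the line $\Re z=\theta+\eps$ at the same height. By \eqref{Gv} and Lemma \ref{line}(i),
\[
|J(v,z)|\le C\theta^{-1}e^{-c\lambda^2\theta^2}\Theta(v)\,e^{-|\Im z|/2}\,e^{-tI(\theta+\eps-\Re z)/2}.
\]
Replace each vertical half-line by the other two sides of its half-strip. Relative to the right-hand side of \eqref{tail}, the horizontal sides contribute $O(1/(r_1tI))=O(1/\Lambda)$, and the left sides contribute $O(e^{-tI/4})$. This proves \eqref{tail}.

\medskip\noindent\textbf{Step 2.} The series for $K(v,v')$ is analytic for $v,v'$ in $\{0<|v|<1/2,\ \Re v>-\nu\}$. So for $\theta\le1/5$ we can replace $\cC_*$ by $\cC$ in the Fredholm series. The sum in \eqref{mb} is then empty. Let $y_0\le y\le\Lambda^{1/3}$. Since $|z-v'|\ge2\eps$, Lemma \ref{Jb}, \eqref{tail} and \eqref{model} give
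\begin{align*}
|\eps K(v,v')|&\le C\Theta(v)&&\text{on }\cC\times\cC,\\
|\eps K(v,v')-\sK(\sv,\sv')|&\le C\Lambda^{-1/3}\Theta(v)&&\text{on }\cC^0\times\cC^0 .
\end{align*}
Moreover, $\int_{\cC^1}\Theta(v)\lambda|dv|$ and $\int_{|\eta|>\eta_0}e^{-\eta^2}d\eta$ are $O(\Lambda^{-1/3})$. By Hadamard's inequality, applied while changing one row at a time, the $k$-th terms of the Fredholm series of $K$ and $\sK$ differ by at most $C^kk^{1+k/2}\Lambda^{-1/3}/k!$. This proves the proposition for $y\le\Lambda^{1/3}$. For larger $y$ it follows because $\cL$ and $\FG$ are nondecreasing and at most $1$, and $1-\FG(\Lambda^{1/3})\le C\Lambda^{-1/3}$.

\medskip\noindent\textbf{Step 3.} From now on $\theta>1/5$ and $y\ge y_0$. Take $Y,Z,\varphi$ from Lemma \ref{loop}. The function $\varphi$ is analytic in $\Re v>-\nu$ except at $0$, so
\begin{equation}\label{dL}
(\log\cL)'(y)=-\lambda\oint_\cC\varphi(v)\frac{dv}{2\pi i}.
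\end{equation}
By Cauchy's formula, the function
\[
Y_\cC(z)=1+\oint_\cC\frac{\varphi(v)}{v-z}\frac{dv}{2\pi i}
\]
equals $Z$ in $\Omega$ and $Y$ outside $\overline\Omega$. Let $\|\cdot\|_p$ be the $L^p$ norm on $\cC$ with respect to $\lambda|dv|$. This measure has total mass at most $7\lambda\theta$. Put $\|\cdot\|=\|\cdot\|_1+\|\cdot\|_2$ and $N=1+\|\varphi\|<\infty$. Then
\begin{equation}\label{cauchy}
|Y(z)|\le N\ \text{ for }\Re z\ge\theta+\eps,\qquad \|Y_\cC(\cdot+k)-1\|_2\le C\|\varphi\|_2\ \text{ for }k\ge1 .
\end{equation}
The first bound is immediate. For the second, split $\varphi$ into its restrictions to $\cC^0$ and $\cC^1$. By the theorem of M.~Riesz, the Cauchy transform of each part lies in the Hardy space $H^2$ of either side of the corresponding line or circle. Arc length on the convex curve $\cC+k$ is a Carleson measure with an absolute constant. So the bound follows from Carleson's embedding theorem \cite[Chapter II]{G07}.

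\medskip\noindent\textbf{Step 4.} We show that $\varphi$ is small on the arc. Let $v\in\cC^1$, ignoring the finitely many points with $v+1\in\cC$. If $v+1\in\Omega$, we use $\varphi(v)=-\zeta F(v)Y_\cC(v+1)$. Otherwise $\xi\le\xi_1$ by \eqref{dich}, and $v+k\notin\overline\Omega$ for all $k\ge1$ by convexity. In this case we use $\varphi=\cT Y$ and \eqref{mb}.

In both cases Lemma \ref{ratios} applies to every ratio $G(v)/G(v+k)$ that appears. For these terms $k\le2\xi$, so $\zeta^k\le Ce^{-y}e^{C\lambda\xi}$. The integral in \eqref{mb} is bounded by Lemma \ref{Jb}(i)--(ii), Lemma \ref{line}(i) and \eqref{cauchy}. Thus
\[
|\varphi(v)|\le Ce^{-y}e^{-c\lambda\theta}\Big(N+\sum_{1\le k\le\Delta+1}|Y_\cC(v+k)|\Big).
\]
By \eqref{cauchy} and the Cauchy--Schwarz inequality,
\begin{equation}\label{arc}
\|\varphi\mathbf 1_{\cC^1}\|\le Ce^{-y}(\lambda\theta)^2e^{-c\lambda\theta}N\le Ce^{-y}\Lambda^{-1/3}N .
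\end{equation}

\medskip\noindent\textbf{Step 5.} Define $\varphi_0$ on $-1+i\mathbb R$ by $\varphi_0(\sv)=\varphi(\theta+\eps\sv)$ for $|\eta|\le\eta_0$, and $\varphi_0=0$ elsewhere. For $v\in\cC^0$ the sum in \eqref{mb} is empty, so
\[
\varphi_0(\sv)=-\int_{1+i\mathbb R}\eps J(v,z)Y(z)\frac{d\sz}{2\pi i},\qquad
Y(z)=1-\int\frac{\varphi_0(\sv')}{\sz-\sv'}\frac{d\sv'}{2\pi i}+O\big(\|\varphi\mathbf 1_{\cC^1}\|\big).
\]
Replace $\eps J$ by $\sJ$. For $|\Im z|\le4\theta$ the error is bounded by Lemma \ref{Jb}(iii). For $|\Im z|\ge4\theta$ both integrals are negligible, by Lemma \ref{Jb}(ii), Lemma \ref{line}(i) and \eqref{model}. For $|\eta|>\eta_0$, the functions $\mathsf f$ and $\sK\varphi_0$ are negligible by \eqref{model}. Together with \eqref{arc}, this gives
\[
\|(1+\sK)\varphi_0-\mathsf f\|\le Ce^{-y}\Lambda^{-1/3}N,
\]
where the norm is that of $L^1\cap L^2$ on the line. Since $(1+\sK)^{-1}$ is uniformly bounded,
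\[
\|\varphi_0-(1+\sK)^{-1}\mathsf f\|\le Ce^{-y}\Lambda^{-1/3}N .
\]
Combined with \eqref{arc}, this yields $N\le C+C\Lambda^{-1/3}N$, and so $N\le C$. Comparing \eqref{dL} with \eqref{dF}, we obtain
\[
\big|(\log\cL)'(y)-(\log\FG)'(y)\big|\le Ce^{-y}\Lambda^{-1/3}\qquad\text{for all }y\ge y_0 .
\]
Both logarithms vanish at $+\infty$, so an integration finishes the proof. \qed

\subsection{Proof of Lemmas \ref{circle} and \ref{ratios}}\label{ss8}
By symmetry we consider $\Im v\ge0$. We parametrize $\mathbb S$ by
\[
v=\theta+\delta,\qquad \delta=-\frac{\Delta}{1+i\tau},\qquad \tau\ge0,\qquad\text{so that}\qquad \xi=\frac\Delta{1+\tau^2},\quad |\delta|^2=\Delta\xi .
\]
For $b\ge\theta$ we have
\[
|1+\delta/b|^2=1-\xi\gamma_b,\qquad \gamma_b=\frac{2b-\Delta}{b^2}\in\Big[0,\frac1\Delta\Big].
\]
The function $\gamma_b$ increases up to $b=\Delta$ and decreases afterwards. If $\alpha<\theta$, then $\theta+\alpha=\Delta$. If $\alpha\ge\theta$, then $\gamma_\theta=0$ and $\theta+\alpha\ge\Delta$. In both cases $\gamma_{\theta+\alpha}\ge\max\{\gamma_\theta,\gamma_{\theta+\nu}\}$, and this is the reason for the choice of $\Delta$. Consequently
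\[
a_k:=-\langle\gamma^k\rangle=n(\gamma_{\theta+\alpha}^k-\gamma_\theta^k)+m(\gamma_{\theta+\alpha}^k-\gamma_{\theta+\nu}^k)\ge0 .
\]
Define the nondecreasing convex functions
\[
\mathfrak m(\xi)=\sum_{k\ge1}\frac{a_k\xi^k}{2k}=\log\frac{f(\theta)}{|f(v)|},\qquad \mathfrak a(\xi)=\sum_{k\ge2}\frac{a_k\xi^k}{2k}.
\]
We will also need the inequality
\begin{equation}\label{absorb}
\gamma_\theta^k\le6a_k/\Lambda\qquad(k\ge1).
\end{equation}
It is trivial if $\alpha\ge\theta$. If $\alpha<\theta$, then $a_k\ge\Delta^{1-k}a_1\ge\gamma_\theta^k\Delta a_1$. Moreover $a_1=2H'(\theta+1)+\Delta H''(\theta+1)$, so $\Delta a_1\ge\Lambda/6$ by Lemma \ref{flemma}(i).

\subsubsection{Proof of Lemma \ref{circle}}
\emph{Case 1: $\xi\le5\Delta/7$, that is, $\tau^2\ge2/5$.} With $p=\Delta/b-1\in(-1,1]$, a computation gives
\[
-\Re\frac{\delta^2b}{b+\delta}=|\delta|^2\big(1+U(p)\big),\qquad U(p)=\frac{p(1-p)}{\tau^2+p^2}.
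\]
By \eqref{Hrep} and $W(\infty)=0$, we get $\Re H(v)=\Delta\xi\int_\theta^\infty W'U\,db$. We split the integral at $b=\Delta$, where $U=0$.

For $-1\le p\le0$ we have $\tau^2(1-2p)-p^2\ge\min\{\tau^2,3\tau^2-1\}\ge\tau^2/2$. Hence
\[
U'(p)=\frac{\tau^2(1-2p)-p^2}{(\tau^2+p^2)^2}\ge\frac1{7(1+\tau^2)}=\frac\xi{7\Delta},
\]
and an integration by parts gives
\[
\int_\Delta^\infty W'U\,db=\Delta\int_\Delta^\infty WU'(p)\frac{db}{b^2}\ge\frac\xi7\int_\Delta^\infty W\frac{db}{b^2}.
\]
On $(\theta,\Delta)$ we have $U\ge p(1-p)\xi/\Delta$. There both $\rho(b)=n\lceil b-\theta\rceil$ and $1-p$ are nondecreasing in $b$. The measure $pb^{-3}db$ is proportional to $p(1+p)\,dp$ on a subinterval $[0,p_0]$ of $[0,1]$, so the mean of $1-p$ under it is at least $3/10$. By Chebyshev's integral inequality,
\[
\int_\theta^\Delta W'U\,db\ge\frac{3\xi}{10\Delta}\int_\theta^\Delta W'p\,db=\frac{3\xi}{10}\int_\theta^\Delta W\frac{db}{b^2}.
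\]
Adding the two parts, $\Re H(v)\ge\lambda^3\Delta\xi^2/21$.

\medskip\noindent\emph{Case 2: $5\Delta/7<\xi\le\xi_1$.} Here $\Delta\le12/5$, and $\Re v\ge-0.51$. Separating the term $j=0$ in the definition of $H$, we have
\[
H(v)=\langle\ell_\delta\rangle+\big[H(\theta+1+\delta)-H(\theta+1)-\delta H'(\theta+1)\big].
\]
On $\mathbb S$,
\begin{equation}\label{ell}
\Re\ell_\delta(b)=\frac{|\delta|^2}{2b^2}-\sum_{k\ge2}\frac{(\xi\gamma_b)^k}{2k},
\end{equation}
so $\Re\langle\ell_\delta\rangle=\mathfrak a(\xi)+|\delta|^2H''(\theta+1)/2$. We compute the square bracket from \eqref{Hrep} and \eqref{pf}, and use \eqref{at1}. With $\bar b=b+1$, the result is
\begin{equation}\label{split}
\Re H(v)=\mathfrak a(\xi)+\lambda^3\Delta\xi\,\sE\big[(b/\bar b)^4\,\Sigma\big],\qquad
\Sigma=1+\Re\Big[\frac{\delta^2}{|\delta|^2}\,\frac{\bar b\,(3\bar b+(\bar b+2)\delta)}{3(\bar b+\delta)^2}\Big].
\end{equation}
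This identity holds at all points of $\mathbb S$ with $\xi\le\xi_1$. Put $T=\tau^2$ and $q=1-\Delta/\bar b$. Since $\bar b\ge\Delta/2+1$, we have $\frac{2-\Delta}{2+\Delta}\le q<1$. Using $1+\delta/\bar b=(q+i\tau)/(1+i\tau)$ and $\delta^2/|\delta|^2=(1-i\tau)/(1+i\tau)$, we find
\[
\Sigma=\frac{\Pi}{3(q^2+T)^2},\qquad \Pi=q^2\big(3q^2+2q+1-\Delta\big)+T\big(5q^2+2q(1+\Delta)+\Delta-1\big).
\]
We claim that $\Pi\ge1/150$ in Case 2.

If $\Delta\le4/3$, then $q\ge1/5$, and the first term is at least $1/150$. The second term is nonnegative: this is clear for $\Delta\ge1$, and for $\Delta<1$ we have $q>1/3$.

If $\Delta>4/3$, then $\xi\le\xi_1$ gives $T\ge\frac{\Delta-1.02}{\Delta+1.02}\ge\frac{\Delta-1}{2(\Delta+1)}$. For $q\ge0$ this yields
\[
\Pi\ge(q-q^2)(\Delta-1)+T(\Delta-1)\ge\tfrac1{42}.
\]
For $q<0$ we have $\Delta>2$, $q\ge-1/11$ and $T\ge1/6$, so that $\Pi\ge-\frac1{70}+\frac5{66}$. The claim is proved.

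Thus $\Sigma\ge c$ in Case 2. At the top point $v_\top$ of $\mathbb S$, where $T=1$ and $\xi=\Delta/2$, we have $\Sigma\le C$. Compare \eqref{split} at the two points, use that $\mathfrak a$ is nondecreasing, and apply Case 1 to $v_\top$. This gives
\begin{equation}\label{case2}
\Re H(v)\ge\tfrac12\mathfrak a(\xi)+c\Re H(v_\top)\ge\tfrac12\mathfrak a(\xi)+c\lambda^3\theta\xi^2 .
\end{equation}

\medskip\noindent\emph{The factor $R$.} By \eqref{ell},
\[
\log|R(v)|\le\sum_{j\ge0}\sum_{k\ge2}\frac{(\xi\gamma_{\theta+j})^k}{2k}.
\]
In Case 1 we have $\xi\gamma_{\theta+j}\le5/7$ for all $j$. In Case 2 we have $\xi\gamma_{\theta+j}=1-|v+j|^2/(\theta+j)^2\le1-c$ for $j\ge1$. Since $\gamma_b\le2/b$, these terms sum to at most $C\xi^2(\theta^{-2}+\theta^{-1})\le C\lambda^3\theta\xi^2/\Lambda$. The remaining term, $j=0$ in Case 2, is at most $6\mathfrak a(\xi)/\Lambda$ by \eqref{absorb}, and it is absorbed by \eqref{case2}. This proves the bound on $G$. \qed

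\subsubsection{Proof of Lemma \ref{ratios}}
Under either hypothesis $k\le\xi+3\eps$. In particular $\xi\ge\xi_*:=1-3\eps$, so $v\in\mathbb S$ and $\theta\ge1/3$. By \eqref{shift} and \eqref{Hrep},
\[
h:=tI+\log f(\theta)=H(\theta+1)\in[0,\lambda^3/3].
\]
We write $G(v)/G(v+k)=\prod_{j=0}^{k-1}F(v+j)$ and bound the factors separately.

\medskip\noindent\emph{The first factor.} Let $v_*\in\mathbb S$ have $\xi(v_*)=\xi_*$. Since $\xi_*\le\min\{1,\Delta\}\le\xi_1$, Lemma \ref{circle} applies to $v_*$, and Lemma \ref{line}(i) applies to $v_*+1$. By \eqref{shift},
\[
\mathfrak m(\xi_*)-h=\Re H(v_*)-\Re H(v_*+1)\ge c\lambda^3\theta .
\]
Since $\mathfrak m$ is convex and $\mathfrak m(0)=0$, we get $\mathfrak m(\xi)\ge\xi(h+c\lambda^3\theta)$. Next, $e^{\Psi(\theta)}\le\theta$, and by \eqref{absorb},
\[
\log\frac\theta{|v|}=\sum_{j\ge1}\frac{(\xi\gamma_\theta)^j}{2j}\le\frac{6\,\mathfrak m(\xi)}\Lambda .
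\]
Since $h\le\lambda^3\theta$, we conclude that
\begin{equation}\label{first}
|F(v)|\le e^{h-(1-6/\Lambda)\mathfrak m(\xi)}\le e^{(1-\xi)h-c\lambda^3\theta\xi}.
\end{equation}

\medskip\noindent\emph{The other factors.} Let $w=v+j$ with $1\le j\le k-1$. We claim that
\begin{equation}\label{other}
|F(w)|\le2e^h .
\end{equation}
The point $w$ lies outside the disc, and
\[
0\le\Im w\le\Delta/2,\qquad 0\le\theta-\Delta/2\le\Re w\le\theta-1+3\eps\le\theta_* ,
\]
where the last inequality is Lemma \ref{flemma}(ii). Hence $|w|\ge\Delta/2\ge\theta/2$, and it suffices to show that $|f(w)|\le f(\theta)$. Since $2-3\eps\le\xi\le\xi_1$, we have $\theta\ge1.45$, and therefore $\theta_*\ge0.65\,\theta$. It follows that
\begin{equation}\label{height}
(\Delta/2)^2\le\theta_*\big(\theta_*+\min\{\alpha,\theta\}\big)\le\theta_*(\theta_*+\alpha).
\end{equation}
Indeed, by convexity in $\min\{\alpha,\theta\}$, it is enough to check the first inequality at the values $0$ and $\theta$.

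Consider first $w_0=\theta_*+ir$ with $r=\Delta/2$. Let $s_a=1/(\theta_*+a)$ and $\mathcal F(s)=\log(1+r^2s^2)$. Then
\[
2\log\frac{f(\theta_*)}{|f(w_0)|}=n\mathcal F(s_0)-t\mathcal F(s_\alpha)+m\mathcal F(s_\nu).
\]
The right-hand side does not change if we subtract an affine function from $\mathcal F$, because $(\log f)'(\theta_*)=0$. The difference $\mathcal F'(s)-\mathcal F'(s_\alpha)$ has the sign of $(s-s_\alpha)(1-r^2ss_\alpha)$. So by \eqref{height}, $\mathcal F$ lies above its tangent at $s_\alpha$ on $(0,s_0]$. Therefore $|f(w_0)|\le f(\theta_*)\le f(\theta)$.

Now use the coordinates $(\Re z,|z|^2)$, in which each $|z+a|^2$ is an affine function. The condition $|f(z)|\le f(\theta)$ reads
\[
|z+\alpha|^2\le f(\theta)^{2/t}\big(|z|^2\big)^{n/t}\big(|z+\nu|^2\big)^{m/t}.
\]
The right-hand side is concave, so this condition defines a convex set. The set contains $w_0$, and it contains $\mathbb S$ because $\mathfrak m\ge0$. In these coordinates, $w$ lies above the point of $\mathbb S$ with the same real part. It lies below the segment from $v_\top$ to $w_0$, since both endpoints are on the parabola $|z|^2=(\Re z)^2+\Delta^2/4$. Hence $w$ belongs to the set, and \eqref{other} follows.

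By \eqref{first} and \eqref{other}, the product is at most $2^{k-1}\exp\big((k-\xi)h-c\lambda^3\theta\xi\big)$. Since $(k-\xi)h\le\lambda^2$ and $k\le2\xi$, the lemma follows. \qed

\section{Consequences of the uniform estimate}\label{s4}

\subsection{Proof of (\ref{size}) and of Corollaries \ref{window} and \ref{interm}}
The second statement in \eqref{size} is Lemma \ref{flemma}(ii). For the first, note that $S_k(b)\asymp(1+b)b^{-k}$ for $k=3,5$. So
\[
\mathcal W:=n\int_\theta^{\theta+\alpha}S_3=m\int_{\theta+\alpha}^{\theta+\nu}S_3\asymp\frac{n\alpha(1+\theta)}{\theta^2(\theta+\alpha)}.
\]
Let $b_1$ and $b_2$ be random points of these two intervals with densities proportional to $S_3$, and let $Q=S_4/S_3$. Then
\[
\lambda^3=3\int MS_4=3\,\mathcal W\,E[Q(b_1)-Q(b_2)].
\]
By the Cauchy--Schwarz inequality, $-Q'=(4S_3S_5-3S_4^2)/S_3^2\asymp S_5/S_3\asymp b^{-2}$. Hence $\lambda^3\asymp\mathcal W\,E[1/b_1-1/b_2]$.

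In the variable $s=1/b$, the two densities are proportional to $b^2S_3(b)$. This function increases with $s$, because $2b^2S_3(b)=\int_0^\infty r^2e^{-r}/(b(1-e^{-r/b}))\,dr$. Its quotient by $s$ is $b^3S_3(b)$, which decreases with $s$. So the mean of each $1/b_i$ lies between one half and two thirds of the way along its range. Therefore $E[1/b_1-1/b_2]\asymp1/\theta-1/(\theta+\nu)$, which proves \eqref{size}.

For fixed $\alpha,\beta$, \eqref{size} gives $1+\theta\asymp t/(x-x_\infty t)$ and
\[
\Lambda\asymp(t-x)\,(x/t-x_\infty)^4,
\]
now with constants depending on $\alpha$ and $\beta$. This proves Corollary \ref{window}. In case (i) of Corollary \ref{interm},
\[
\Lambda\asymp n=t\,\frac{\Psi_1(\theta+\alpha)-\Psi_1(\theta+\nu)}{\Psi_1(\theta)-\Psi_1(\theta+\nu)}\asymp\frac{t\beta}{\alpha\nu}.
\]
In case (ii), \eqref{size} gives $\theta\asymp\alpha_t$ and $\Lambda\asymp t/\alpha_t^2$. In both cases $\Lambda\to\infty$. \qed

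\subsection{Proof of Theorem \ref{fixed}}
Write $\bar x=x(\theta)$. Replacing $\bar xt$ by the next integer with the parity of $t$ does not change $P_\omega(t,\bar xt)$. It changes $\theta$ by $O(1/t)$, the centering by $O(1)$, and the scale by a factor $1+O(1/t)$. Since $\Lambda\asymp t$, the first statement follows from Theorem \ref{uniform}.

For the second statement, let $(s,x')$ be admissible, with $s\to\infty$ and $x'/s$ in a compact subset of $(x_\infty,1)$. Theorem \ref{uniform} gives
\[
\log P_\omega(s,x')=-sI(x'/s)+O_{\mathbb P}(s^{1/3}).
\]
Since $I'(x(\theta))=\frac12(\Psi(\theta+\nu)-\Psi(\theta))>0$, the ratio $P_\omega(s,x'+s^{2/5})/P_\omega(s,x')$ tends to $0$ in probability. So, with probability tending to one,
\begin{equation}\label{loc}
\max_{x'\le z\le x'+s^{2/5}}P_\omega(X_s=z)\ge\frac{P_\omega(s,x')}{2s}.
\end{equation}

Let $t_2=t-\lfloor t^{1/4}\rfloor$ and $t_1=t_2-\lfloor t^{1/2}\rfloor$, and choose admissible pairs $(t_i,x_i)$ with $|x_i-\bar xt_i|\le2$. Let $z_1$ be a maximizer in \eqref{loc} for $(t_1,x_1)$. It depends only on the environment before time $t_1$. With $s=t_2-t_1$ we have
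\[
\bar xs-O(t^{2/5})\le x_2-z_1\le\bar xs+4 .
\]
Apply \eqref{loc} to the walk started from $z_1$ at time $t_1$, and recall that $I$ is increasing. We obtain a site $z_2\in[x_2,x_2+t^{1/5}]$ which this walk occupies at time $t_2$ with probability at least $\exp(-sI(\bar x)-O_{\mathbb P}(t^{1/6}))$. For large $t$ there is a path from $z_2$ to $x_t$ in the remaining $t-t_2$ steps. If we choose it independently of the environment after time $t_2$, its probability is $\exp(-O_{\mathbb P}(t^{1/4}))$. Therefore
\begin{align*}
\log P_\omega(t_1,x_1)+t_1I(\bar x)-O_{\mathbb P}(t^{1/4})&\le\log P_\omega(X_t=x_t)+tI(\bar x)\\
&\le\log P_\omega(t,x_t)+tI(\bar x).
\end{align*}
After division by $t^{1/3}\sigma(\theta)$, both outer terms converge in law to $\FG$. Hence so does the middle one. \qed

\end{document}
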